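\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Generalized First-Price Auction Earns at Least Half\\ the Revenue of the Generalized Second-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When ads are ranked by bids times stochastic quality scores, the Generalized First-Price Auction (GFP) and the Generalized Second-Price Auction (GSP) can yield the same allocation but different revenues. We determine how much a platform can lose by choosing GFP. With ex ante identical bidders, a symmetric pure-strategy equilibrium of GFP earns at least half as much as one of GSP, for any number of bidders, any slot visibilities, and a quality distribution of any shape. The constant $1/2$ is the best possible for every number of bidders and every list of visibilities. GSP has no such guarantee: with $n\ge3$ bidders, GFP can earn nearly $n$ times as much. We also give tight bounds against the Vickrey--Clarke--Groves auction, and a partial extension to private values and mixed strategies.
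\end{abstract}

\section{Introduction}

Sponsored search began with the Generalized First-Price Auction (GFP), in which an advertiser pays his own bid for every click. Bids under that rule cycled instead of settling down \citep{EO}, and the industry moved to the Generalized Second-Price Auction (GSP) \citep{EOS,Varian}. \citet{OS} recently reopened the choice between the two. They showed that when quality scores vary from one impression to the next, GFP can have a pure-strategy equilibrium.

They also found that revenue equivalence fails in this setting. With two bidders, GFP earns more than GSP when quality is uniform and less when it is exponential. With more bidders they leave GSP aside, and compare GFP with the Vickrey--Clarke--Groves (VCG) auction for power and exponential distributions. Since the ranking can go either way, a platform that is considering a change of format needs to know how large the difference can be. In this paper we answer that question in their general model of identical bidders.

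Our main result (Theorem~\ref{th:main}, Section~\ref{sec:main}) is that
\[
REV_{GFP}\ \ge\ \tfrac12\,REV_{GSP}
\]
whenever both auctions have symmetric pure-strategy equilibria. There is no restriction on the number of bidders, on the visibilities of the slots, or on the shape of the quality distribution. The proof reduces the comparison to a lower bound on the elasticity of a bidder's GSP payment with respect to his own bid. This bound is an extension of Hardy's inequality to order statistics.

Section~\ref{sec:sharp} shows that the guarantee is tight and one-sided (Theorem~\ref{th:sharp}). When quality is lognormal with a large variance, both equilibria exist and the revenue ratio approaches $1/2$, whatever the numbers of bidders and slots. Thus high uncertainty, which helps GFP to have a pure-strategy equilibrium, can also produce its worst revenue performance. In the other direction, there are markets with $n$ bidders in which both equilibria exist and GFP earns nearly $n$ times as much as GSP.

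Section~\ref{sec:identical} allows quality scores to be correlated through the query, and then turns to VCG (Theorem~\ref{th:vcg}). GFP never earns more than twice the VCG revenue. It earns at least half of it when visibilities are convex, and at least a fraction $1/(K+1)$ with $K$ arbitrary slots. All three constants are tight. Section~\ref{sec:heterog} admits private values and mixed strategies. Our result there (Theorem~\ref{th:private}) is less complete: it covers two bidders, or any number of bidders with linear visibilities, and its constant lies between $1/3$ and $1/2$. Section~\ref{sec:conclusion} concludes.

The model and the formula for the GFP bid are due to \citet{OS}. The first-order approach to GSP with uncertain scores is due to \citet{AN}. To our knowledge, no distribution-free bound on the revenue ratio was known in this model, even for two bidders.\footnote{Revenue guarantees for position auctions are known in models without score uncertainty: see \citet{LPT} for GSP and \citet{HHT} for GFP. \citet{FKL} study first-price bidders who use one bid multiplier across many items, and obtain results on existence, complexity, and welfare. With a single slot, our question resembles the comparison of uniform and personalized pricing in oligopoly \citep{RZ}.}

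\section{Basic Model}\label{sec:model}

We use the setting of Section 5 of \citet{OS}. There are $n\ge2$ bidders, each with value $1$ per click. The slots have visibilities $1=\alpha_1\ge\dots\ge\alpha_n\ge0$, with $\alpha_n<1$. Write $\Delta_k=\alpha_k-\alpha_{k+1}$ for $k<n$. After the bids $b_i$ are submitted, qualities $q_i$ are drawn independently from a distribution $F$ on $(0,\infty)$. It has a density $f$, a finite mean $\mu$, and $\int q^2f(q)^2dq<\infty$. Let $S=1-F$.

Bidders are ranked by their scores $b_iq_i$, with ties broken uniformly at random. Bidder $i$ receives $\alpha_kq_i$ clicks in slot $k$. In GFP he pays $b_i$ per click. In GSP he pays, per click, the next lower score divided by $q_i$, or zero if he is last. Until Section~\ref{sec:heterog}, \emph{equilibrium} means symmetric pure-strategy Nash equilibrium.

Fix a bidder. Let $o_1>\dots>o_{n-1}$ be his rivals' qualities, and put $o_n=0$. Define
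\[
a(s)=\alpha_n+\sum_{k<n}\Delta_k\Pr(o_k<s),\qquad
p(s)=\sum_{k<n}\E\big[(\alpha_ko_k-\alpha_{k+1}o_{k+1})\1_{o_k<s}\big],
\]
\[
C(r)=\E[q\,a(rq)],\qquad P(r)=\E[p(rq)].
\]
The sum inside $p(s)$ telescopes to $\alpha_ko_k$ when $s$ has rank $k$. So if the rivals bid $b>0$ and the bidder bids $rb$, his payoff is $(1-rb)C(r)$ in GFP and $C(r)-bP(r)$ in GSP.

The functions $a$ and $p$ are absolutely continuous, with $0\le sa'(s)\le p'(s)\le(n-1)sf(s)$. Since $qf(q)$ is in $L^2$ and dilations are continuous in $L^2$, both $C$ and $P$ are continuously differentiable, with
\[
C'(r)=\E[q^2a'(rq)],\qquad P'(r)=\E[q\,p'(rq)].
\]
Moreover, $0<C'(1)\le P'(1)$ and $0<P(1)\le C(1)$.

A common bid of zero is not an equilibrium of either auction, because a small positive bid would take the top slot. The first-order condition at $r=1$ therefore leaves one candidate bid in each format:
\[
b_{GFP}=\frac{C'(1)}{C(1)+C'(1)},\qquad b_{GSP}=\frac{C'(1)}{P'(1)}.
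\]
The corresponding expected revenues are
\begin{equation}\label{eq:rev}
REV_{GFP}=\frac{nC'(1)}{1+C'(1)/C(1)},\qquad REV_{GSP}=\frac{nC'(1)}{P'(1)/P(1)}.
\end{equation}

\section{A Revenue Guarantee: GFP vs.\ GSP}\label{sec:main}

\begin{theorem}\label{th:main}
For any number of bidders, any visibilities, and any quality distribution, the revenues in \eqref{eq:rev} satisfy
\[
REV_{GFP}\ge\tfrac12\,REV_{GSP}.
\]
In particular, this holds for the equilibrium revenues whenever both auctions have equilibria.
\end{theorem}

The intuition is as follows. The two denominators in \eqref{eq:rev} are the elasticities of a bidder's expected payment with respect to his own bid. The less his payment responds to his bid, the more the auction collects. In GSP, a higher bid raises his payment only by moving him past rivals, so one might expect the elasticity to be arbitrarily small. But consider two bidders and one slot. Then $P(1)=\frac12\int S^2dq$ and $P'(1)=\int q^2f^2dq$, and Hardy's inequality $\int S^2dq\le4\int q^2f^2dq$ says that the elasticity is at least $1/2$.

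The theorem needs more than this in two respects. With many slots, the cost of passing a rival depends on the gap between the next two scores, and that gap can be tiny. In addition, the GFP elasticity exceeds $1$, so Hardy's constant must be improved by a remainder term. The next lemma handles both.

\begin{lemma}\label{lem:key}
For every $\eps\in[0,\frac12]$,
\begin{equation}\label{eq:key}
2P'(1)-2\eps\,C'(1)-(1+\eps)P(1)+2\eps^2C(1)\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\eps=P(1)/(2C(1))\le\frac12$. Then $2\eps^2C(1)=\eps P(1)$, and \eqref{eq:key} becomes $2P'(1)/P(1)\ge1+C'(1)/C(1)$. Now apply \eqref{eq:rev}.
\end{proof}

To prove the lemma, we subtract an exact derivative from an integrand so that what remains is nonnegative. This method is classical \citep[Chapter VII]{HLP}. The work lies in finding the function to differentiate, which here has one term for each rank.
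\medskip

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Throughout, sums run over $k=1,\dots,n-1$, and $j=n-k$. Integrals are over $q>\underline q$, where $\underline q$ is the bottom of the support of $F$.

\medskip\noindent\emph{Step 1: an integral formula.} Define the following functions of $q$:
\[
\rho=\frac{qf}{F},\qquad \pi_k=\binom n{k-1}S^{k-1}F^{j+1},\qquad
y_j=1-\frac{\int_0^qF(t)^jdt}{qF(q)^j},
\]
with $\pi_0=y_0=0$. The expected maximum of $j$ qualities, given that all are below $q$, is $qy_j$. Hence $0\le y_{j-1}\le y_j<1$. The functions $\pi_k$ and $y_j$ are locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq:ode}
q\pi_k'=(j+1)\rho\pi_k-(j+2)\rho\pi_{k-1},\qquad qy_j'=j\rho(1-y_j)-y_j.
\end{equation}

The $k$th highest of all $n$ qualities has density $(j+1)\pi_kf/F$. Given that it equals $q$, the next one has mean $qy_j$. Dropping the clicks in slot $n$, we get
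\[
nC(1)\ge\sum_k\int(j+1)\pi_k\,\alpha_k\rho\,dq,\qquad
nP(1)=\sum_k\int(j+1)\pi_k\,\alpha_k\rho y_j\,dq.
\]
The density of $o_k$ is $(n-1)\binom{n-2}{k-1}S^{k-1}F^{j-1}f$, and $\E[o_{k+1}\mid o_k=q]=qy_{j-1}$. Since $n(n-1)\binom{n-2}{k-1}=j(j+1)\binom n{k-1}$,
\begin{align*}
nC'(1)&=\sum_k\int j(j+1)\pi_k\,\rho^2\Delta_k\,dq,\\
nP'(1)&=\sum_k\int j(j+1)\pi_k\,\rho^2\big(\Delta_k+\alpha_{k+1}(1-y_{j-1})\big)\,dq.
\end{align*}

Put $\kappa=1-\eps\in[\frac12,1]$. Inside the $k$th term of any sum, abbreviate
\[
x=j\rho,\qquad y=y_j,\qquad z=y_{j-1},\qquad \lambda=(1+\eps)y-2\eps^2 .
\]
Then $n$ times the left side of \eqref{eq:key} is at least $\int I\,dq$, where $I$ is the integrable function
\[
I=\sum_k\frac{j+1}{j}\,\pi_k\Big\{\big(2\kappa\Delta_k+2\alpha_{k+1}(1-z)\big)x^2-\alpha_k\lambda x\Big\}.
\]

\noindent\emph{Step 2: subtracting a derivative.} On $[0,1)$ let
\[
G(y)=-y-\log(1-y),\qquad G_1(y)=\frac{y^2}{2(1-y)},\qquad G_j=G\ \text{ for } j\ge2 .
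\]
Comparing power series shows that $0\le G\le G_1$. Put $\Gamma_j=\frac{j+1}jG_j$ and $\Gamma_0=0$, and define
\[
\Phi(q)=\kappa q\sum_k\alpha_k\pi_k\Gamma_j(y_j)\ \ge0 .
\]
Differentiate using \eqref{eq:ode}, and shift the index in the terms that contain $\pi_{k-1}$. This gives
\[
\Phi'=\kappa\sum_k\frac{j+1}j\,\pi_k\Big\{x\Big[\alpha_k\big((1-y)G_j'(y)+\Gamma_j(y)\big)-\alpha_{k+1}\Gamma_{j-1}(z)\Big]-\alpha_k\frac{u^2}2\Big\},
\]
where $u=\sqrt{2(yG_j'(y)-G_j(y))}$. Set
\[
L=\lambda+\kappa(1-y)G_j'(y)+\kappa\Gamma_j(y).
\]
Writing $\alpha_k=\Delta_k+\alpha_{k+1}$, we obtain $I-\Phi'=\sum_k\frac{j+1}j\pi_k(\Delta_kQ_1+\alpha_{k+1}Q_2)$, with
\[
Q_1=2\kappa x^2-Lx+\frac{\kappa u^2}2,\qquad
Q_2=2(1-z)x^2-\big(L-\kappa\Gamma_{j-1}(z)\big)x+\frac{\kappa u^2}2 .
\]
Since $x\ge0$, the AM--GM inequality shows that $Q_1,Q_2\ge0$ provided that
\begin{align}
L&\le2\kappa u,\label{eq:one}\\
L-\kappa\Gamma_{j-1}(z)&\le2u\sqrt{\kappa(1-z)}.\label{eq:two}
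\end{align}

\noindent\emph{Step 3: proof of \eqref{eq:one}.} Let $T=-\log(1-y)$. This convex function of $y$ lies above its tangent at $2\eps/(1+\eps)$. Also $\log\frac{1+\eps}{1-\eps}\ge2\eps$. Therefore
\[
T\ge2\eps+\frac{(1+\eps)y-2\eps}{1-\eps}=\frac\lambda\kappa .
\]
If $j=1$, then $u=y/(1-y)$ and $T\le y+G_1(y)$, so
\[
\frac L\kappa\le\frac{2y-y^2}{2(1-y)}+\frac{2y-y^2}{2(1-y)}+\frac{y^2}{1-y}=2u .
\]
If $j\ge2$, then $u^2=2(e^T-1-T)\ge(T+T^2/6)^2$. Also $(1-y)G'(y)=y$ and $G(y)=T-y\le T^2/2$. Hence
\[
\frac L\kappa\le T+y+\tfrac32G(y)=2T+\tfrac12G(y)\le2T+\frac{T^2}4\le2u .
\]

\noindent\emph{Step 4: proof of \eqref{eq:two}.} If $j=1$, then $z=0$, and \eqref{eq:two} follows from \eqref{eq:one} because $\kappa\le\sqrt\kappa$.

Let $j\ge2$, and put $D=G(y)-G(z)$. Since $G'(t)\ge t$, we have $D\ge(y^2-z^2)/2\ge0$. Since $\Gamma_{j-1}\ge\Gamma_j$ and $\lambda+\kappa y=2(y-\eps^2)$,
\[
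L-\kappa\Gamma_{j-1}(z)\le2(y-\eps^2)+\tfrac32\kappa D .
\]
With $t=\sqrt\kappa$, we have $\eps=(1-t)(1+t)$ and $t^2\ge\frac12$, so
\[
y-\eps^2-ty=y(1-t)-(1+t)^2(1-t)^2\le\frac{y^2}{4(1+t)^2}\le\frac{y^2}{16t}\le\frac{ty^2}8 .
\]
Let $\delta=\log\frac{1-z}{1-y}\ge0$, and note that $y+D=\delta+z$. The last two displays and the lower bound on $D$ give
\[
L-\kappa\Gamma_{j-1}(z)\le2\sqrt\kappa\Big(y+\frac{y^2}8+\frac34D\Big)\le2\sqrt\kappa\Big(\delta+z+\frac{z^2}8\Big).
\]
On the other hand, $T=\delta-\log(1-z)$, so
\begin{align*}
(1-z)u^2&=2(e^\delta-1-\delta)+2\delta z+2\big(z+(1-z)\log(1-z)\big)\\
&\ge\delta^2+\frac{\delta^3}3+2\delta z+z^2+\frac{z^3}3+\frac{z^4}{64}\\
&=\Big(\delta+z+\frac{z^2}8\Big)^2+\frac{(2\delta-z)^2(\delta+z)}{12}.
\end{align*}
The inequality uses $z+(1-z)\log(1-z)=\sum_{i\ge2}z^i/(i(i-1))$. This proves \eqref{eq:two}.

\medskip\noindent\emph{Step 5: the boundary term.} We now have $I\ge\Phi'$ almost everywhere. As $\Phi\ge0$, it follows that $\int_s^\infty I\,dq\ge-\Phi(s)$ for all $s>\underline q$. It remains to show that $\Phi(s)\to0$ as $s\downarrow\underline q$.

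Since $\pi_k\le2^nF^2$ and $\Gamma_j(y)\le1/(1-y)$, it suffices that $sF(s)^2/(1-y_j(s))\to0$ for each $j$. Let
\[
\omega=\int_0^sq^2f^2dq,\qquad d=\min\Big\{\frac s2,\ \frac{s^2F(s)^2}{16\,\omega}\Big\}.
\]
By the Cauchy--Schwarz inequality, $F(s)-F(s-d)\le2\sqrt{\omega d}/s\le F(s)/2$. Hence $1-y_j(s)\ge2^{-j}d/s$, and
\[
\frac{sF(s)^2}{1-y_j(s)}\le2^j\max\{2sF(s)^2,\ 16\,\omega\}\to0 .
\]
\end{proof}

\section{The Guarantee Is Tight and One-Sided}\label{sec:sharp}

Theorem~\ref{th:main} uses only first-order conditions. One might hope that the existence of both equilibria forces a better constant, or a similar bound in the opposite direction. Neither is true.

\begin{theorem}\label{th:sharp}
\textup{(a)} Fix any $n$ and any visibilities, and let $\log q$ be normal with mean $0$ and variance $\sigma^2$. For all large $\sigma$, both auctions have equilibria, and $REV_{GFP}/REV_{GSP}\to\frac12$ as $\sigma\to\infty$.

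\textup{(b)} For every $n\ge3$, there are markets with $n$ bidders in which both auctions have equilibria and $REV_{GFP}/REV_{GSP}$ is arbitrarily close to $n$.
\end{theorem}

The proof is in the Appendix. In both parts, most clicks come from impressions that a bidder wins by a wide margin. His GFP payment is then nearly proportional to his bid, so its elasticity is close to $1$.

The two parts differ in the source of GSP payments. These come mostly from rare impressions on which two ads both have high quality. In part (a), the two qualities are widely dispersed, and the payment grows like the square root of the bid. In part (b), they are close together and the top two slots are equally visible. Raising one's bid then raises the price sharply on these impressions and brings no extra clicks from them, so bidders hold their bids down.

\section{Generalizations and Extensions: Identical Bidders}\label{sec:identical}

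\subsection{Correlated Quality Scores}

Some queries generate more clicks than others for every ad, and page layouts vary too. Suppose that after the bids are submitted, a random query determines both $F$ and the visibilities, and that qualities are independent given the query. Assume that $\mu$ and $\int q^2f^2dq$ have finite expectations across queries.

\begin{corollary}
Theorem~\ref{th:main} holds in this setting.
\end{corollary}

\begin{proof}
The functions $C$ and $P$ are now averages over queries. By dominated convergence, so are their derivatives, and \eqref{eq:rev} is unchanged. For fixed $\eps$, inequality \eqref{eq:key} is linear, so it holds for the averages. The proof of Theorem~\ref{th:main} then applies.
\end{proof}

\subsection{Revenue Comparison: GFP vs.\ VCG}

In the truthful equilibrium of VCG, a bidder's expected payment is
\begin{equation}\label{eq:V}
V=\sum_{k<n}\Delta_k\E[o_k\1_{o_k<q}]=\int_0^1\big(C(1)-C(r)\big)\,dr,
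\end{equation}
and $REV_{VCG}=nV$. Call the visibilities \emph{convex} if $\Delta_1\ge\dots\ge\Delta_{n-1}$. Examples are $\alpha_k=\alpha^{k-1}$ and $\alpha_k=1/k$.

\begin{theorem}\label{th:vcg}
Suppose that GFP has an equilibrium.

\textup{(a)} For any visibilities, $REV_{GFP}\le2\,REV_{VCG}$.

\textup{(b)} If the visibilities are convex, then $REV_{GFP}\ge\frac12REV_{VCG}$.

\textup{(c)} If at most $K$ slots have positive visibility, then $REV_{GFP}\ge\frac1{K+1}REV_{VCG}$.

\noindent None of these constants can be improved.
\end{theorem}

\begin{proof}
For (a), let $b$ be the equilibrium bid. For $r\le1$, the deviation to $rb$ is unprofitable, so
\[
C(1)-C(r)\ge bC(1)-rbC(r)\ge(1-r)\,bC(1).
\]
Integrating over $r$ gives $V\ge bC(1)/2$.

For (b) and (c), let $\Psi(x)=\E[\alpha_{1+N}]$, where $N$ is binomial$(n-1,x)$. Then $a(s)=\Psi(S(s))$. Let
\[
\psi(x)=-\Psi'(x)=(n-1)\sum_{k<n}\Delta_k\binom{n-2}{k-1}x^{k-1}(1-x)^{n-1-k}.
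\]
In case (b), $\psi$ is nonincreasing, and we set $K=1$. In case (c), only the terms with $k\le K$ appear. So in both cases $\psi(x)/x^{K-1}$ is nonincreasing. Hence there is a measure $\nu\ge0$ on $(0,1]$ such that, for $x\in(0,1)$,
\[
\psi(x)=\int Kx^{K-1}t^{-K}\1_{x<t}\,\nu(dt),\qquad
\Psi(x)=\alpha_n+\int\big(1-(x/t)^K\big)_+\,\nu(dt).
\]
Substitute these into
\[
C(1)=\int qf\,\Psi(S)\,dq,\qquad C'(1)=\int q^2f^2\,\psi(S)\,dq,\qquad V=\int qfS\,\psi(S)\,dq .
\]
With $\gamma=K+1$ and $S_t=\min\{S/t,1\}$, we get $C(1)\ge\int A_t\,d\nu$, $C'(1)=\int B_t\,d\nu$, and $V=\int V_t\,d\nu$, where
\[
A_t=t\int\Big(S_t-\frac{S_t^\gamma}\gamma\Big)dq,\qquad
B_t=tK\int q^2(S_t')^2S_t^{K-1}dq,\qquad
V_t=\frac{tK}\gamma\int S_t^\gamma\,dq .
\]
The GFP revenue per bidder is $\mathcal R(C(1),C'(1))$, where
\[
\mathcal R(A,B)=\frac{AB}{A+B}=\min_b\{b^2A+(1-b)^2B\}.
\]
As a minimum of nondecreasing linear functions, $\mathcal R$ is monotone, homogeneous, and superadditive. So it suffices to show that $\mathcal R(A_t,B_t)\ge V_t/\gamma$ for each $t$.

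Consider two bidders and one slot, with the quality distribution whose survival function is $\tilde S=S_t^{\gamma/2}$. This distribution satisfies the assumptions of Section~\ref{sec:model}. In this market, $C(1)$, $C'(1)=P'(1)$, and $P(1)$ are respectively
\[
\tilde A=\int(\tilde S-\tilde S^2/2)\,dq,\qquad \tilde B=\int q^2(\tilde S')^2dq,\qquad \tilde V=\tfrac12\int\tilde S^2dq .
\]
Theorem~\ref{th:main} gives $\mathcal R(\tilde A,\tilde B)\ge\tilde V/2$. Put $c=4tK/\gamma^2\le t$. Then $A_t\ge t\tilde A\ge c\tilde A$, $B_t=c\tilde B$, and $V_t=c\gamma\tilde V/2$. Therefore $\mathcal R(A_t,B_t)\ge c\tilde V/2=V_t/\gamma$.

Finally, consider tightness. With two bidders, uniform quality on $[0,1]$, and visibilities $(1,\alpha)$, GSP and VCG have the same revenue. By Theorems 1 and 2 of \citet{OS}, GFP has an equilibrium and the revenue ratio is $2(2+\alpha)/(4-\alpha)$, which tends to $2$ as $\alpha\to1$. For (b) and (c), the proof of Theorem~\ref{th:sharp}(a) shows that with lognormal quality,
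\begin{equation}\label{eq:vcglimit}
\limsup_{\sigma\to\infty}\frac{REV_{GFP}}{REV_{VCG}}\le\frac1{k_0+1},\qquad k_0=\min\{k:\Delta_k>0\}.
\end{equation}
Convex visibilities have $k_0=1$, and $K<n$ equally visible slots have $k_0=K$.
\end{proof}

For standard distributions, GFP can beat VCG only if the slots differ in visibility. The next proposition parallels the comparison of uniform and personalized pricing under full market coverage in \citet{RZ}. Its assumption holds for the uniform, power, exponential, gamma, lognormal, and Pareto distributions.

\begin{proposition}
Suppose that $K<n$ slots have visibility $1$, the others have visibility $0$, and $\log q$ has a log-concave density. Then $REV_{GFP}\le REV_{VCG}$.
\end{proposition}

\begin{proof}
We use the theorem that marginals of log-concave functions are log-concave \citep{Prekopa}. It implies that $F(e^x)$ and $S(e^x)$ are log-concave in $x$. So $\log o_K$ has a log-concave density, and $a(e^x)=\Pr(\log o_K<x)$ is log-concave. By the same theorem,
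\[
\Lambda(t)=\int_0^{e^t}C(r)\,dr=\int_{-\infty}^\infty e^xa(e^x)S(e^{x-t})\,dx
\]
is log-concave. At $t=0$, the inequality $\Lambda\Lambda''\le(\Lambda')^2$ reads $(C(1)-V)(C(1)+C'(1))\le C(1)^2$. This is equivalent to $V\ge\mathcal R(C(1),C'(1))$.
\end{proof}

\section{Generalizations and Extensions: Heterogeneous Bidders}\label{sec:heterog}

Now let each bidder privately observe his value per click. Values are drawn independently from an arbitrary common distribution on $(0,\bar v]$, and are independent of the qualities. We also allow mixed strategies, so the result below does not depend on the existence of a pure-strategy equilibrium.

We assume that visibilities decline linearly from $\alpha_1=1$ to $\alpha_n=\alpha\in[0,1)$. With two bidders this is no restriction. In that case, bidding $(1-\alpha)v$ is weakly dominant in GSP and yields the VCG revenue, so the theorem also compares GFP with GSP.

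\begin{theorem}\label{th:private}
Suppose that either \textup{(i)} $\log q$ has a log-concave density, or \textup{(ii)} all values equal $1$. Then every symmetric Bayesian Nash equilibrium of GFP, pure or mixed, satisfies
\[
REV_{GFP}\ge\frac{1+\alpha}{3+\alpha}\,REV_{VCG}.
\]
\end{theorem}

For example, when $\alpha=0.7$ the constant exceeds $0.459$. By \eqref{eq:vcglimit}, no constant above $1/2$ is possible.
\medskip

\begin{proof}
Let $v$, $b$, $q$, and $s=bq$ be one bidder's value, bid, quality, and score. Hats denote the same variables for a rival. Put $\Delta=1-\alpha$. An atom of bids at zero would make a small positive bid strictly better than zero, so $b>0$ almost surely. Hence $s$ has a density $h$. Let $H(t)=\Pr(s>t)$.

Each rival with a higher score lowers a bidder's visibility by $\Delta/(n-1)$. So a bid $b$ receives $c(b)=\mu-\ell(b)$ clicks, where
\[
\ell(b)=\Delta\,\E[qH(bq)\mid b].
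\]
Since $0<H(s)<1$ almost surely, $c(b)$ and $\ell(b)$ are almost surely positive, and so $b\le v$. The GFP revenue per bidder is $R=\E[bc(b)]$.

The realized VCG revenue is $\frac\Delta{n-1}\sum_{i<j}\min\{v_iq_i,v_jq_j\}$. Bound each minimum by the term of the bidder with the lower GFP score. This gives
\[
REV_{VCG}/n\le\Delta\,\E[vq\1_{s<\hat s}]=\E[v\ell(b)].
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E[v\ell(b)]\le\Big(2+\frac\Delta{2-\Delta}\Big)R=\frac{3+\alpha}{1+\alpha}\,R .
\end{equation}

Against each fixed $\hat b$, the function $b\mapsto\E[qF(bq/\hat b)]$ is nondecreasing and differentiable. By Fatou's lemma, the lower right derivative of $c$ at $b$ is at least $J(b)=\Delta\E[q^2h(bq)\mid b]$. Upward deviations are unprofitable, so $(v-b)J(b)\le c(b)$ whenever $b<v$. The Cauchy--Schwarz inequality gives $\ell(b)^2\le J(b)\,\Delta\E[H(s)^2/h(s)\mid b]$. Thus, almost surely,
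\begin{equation}\label{eq:cs}
\frac{(v-b)\ell(b)^2}{c(b)}\le\Delta\,\E\Big[\frac{H(s)^2}{h(s)}\,\Big|\,b\Big].
\end{equation}

\emph{Case (i).} The density of $s$ given $b$ has the monotone likelihood ratio property. Hence the conditional expectation given $s$ of any nondecreasing function of $b$ is nondecreasing in $s$ \citep{Milgrom}. In particular, $W(s)=\E[c(b)/\ell(b)\mid s]$ is nondecreasing on $\{h>0\}$. Multiply \eqref{eq:cs} by $c(b)/\ell(b)$, take expectations, and use $H(s)^2=2\int_s^\infty H(t)h(t)\,dt$:
\[
\E[(v-b)\ell(b)]\le\Delta\int_{h>0}W(s)H(s)^2ds\le2\Delta\int tW(t)H(t)h(t)\,dt=2\,\E\Big[\frac{c(b)}{\ell(b)}\,b\ell(b)\Big]=2R .
\]
Since $s$ and $H(s)$ are negatively correlated and $\E H(s)=\frac12$,
\[
\E[b\ell(b)]=\Delta\E[sH(s)]\le\tfrac\Delta2\E[s]=\tfrac\Delta2\big(R+\E[b\ell(b)]\big).
\]
So $\E[b\ell(b)]\le\frac\Delta{2-\Delta}R$. Adding the two bounds gives \eqref{eq:goal}.

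\emph{Case (ii).} Almost every equilibrium bid earns the same payoff $U=(1-b)c(b)$, so $U=\E c-R$. We have $U>0$, since otherwise all bids equal $1$ and a slightly lower bid is profitable. Let $x=\ell(b)/c(b)\le\mu/U$. It is nonincreasing in $b$, while $bc(b)$ is nondecreasing. Taking expectations in \eqref{eq:cs},
\[
U(\E x)^2\le U\,\E[x^2]\le\Delta\int H^2ds=2\,\E[bc(b)\,x]\le2R\,\E x .
\]
Jensen's inequality gives $\E x\ge\mu/\E c-1=\E\ell/\E c$. Hence $(\E c-R)\E\ell\le2R\,\E c$, that is, $\E\ell\le(2+\E\ell/\E c)R$. Given $b$, the variables $q$ and $H(bq)$ are negatively correlated, so $\E\ell\le\Delta\mu/2$. Thus $\E\ell/\E c\le\Delta/(2-\Delta)$, and \eqref{eq:goal} follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Stochastic quality scores break revenue equivalence between GFP and GSP, but a one-sided guarantee survives. With identical bidders and symmetric pure-strategy equilibria, a platform that moves from GSP to GFP keeps at least half of its revenue. A move in the other direction can cut revenue by a factor as large as the number of bidders. The worst case for GFP arises with an ordinary distribution, the lognormal with high variance.

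We do not know whether the constant in Theorem~\ref{th:private} can be raised to $1/2$. We also leave open the comparison of GFP and GSP when there are three or more bidders with different values.

\section*{Appendix}

Both parts of Theorem~\ref{th:sharp} use the following lemma, which verifies that the candidate bids are global best responses. Here $\ell(r)=\mu-C(r)$.

\begin{lemma}\label{lem:limit}
Fix $n$ and the visibilities. Suppose that along a sequence of quality distributions, $\ell(1)/\mu\to0$, $\ell/\ell(1)\to\ell_\infty$, and $P/P(1)\to P_\infty$. Suppose that the last two limits hold with two derivatives, uniformly on compact subintervals of $(0,1]$ and of $[1,\infty)$. Suppose also that $\ell_\infty(\infty)=P_\infty(0+)=0$ and
\[
-\ell_\infty'(r)=d\,r^{-\xi},\qquad P_\infty'(r)=\theta\,r^{-\zeta},
\]
where $d,\theta>0$ and $\xi>\max\{0,\zeta\}$. The exponents may differ on the two sides of $r=1$. Then both auctions eventually have equilibria, and $REV_{GFP}/REV_{GSP}\to\theta$.
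\end{lemma}

\begin{proof}
We have $C'(1)/C(1)\to0$ and $P'(1)/P(1)\to\theta$, so the limit of the ratio follows from \eqref{eq:rev}. We also have $b_{GFP}\,\mu/\ell(1)\to d$ and $b_{GSP}P(1)/\ell(1)\to d/\theta$.

Against the candidate bid, a bidder maximizes $U(r)=-\ell(r)/\ell(1)-e(r)$. Here $e(r)=b_{GFP}\,rC(r)/\ell(1)$ in GFP, and $e(r)=b_{GSP}P(r)/\ell(1)$ in GSP. In the sense stated in the lemma, $e$ converges to $e_\infty(r)=d\,r$ or $e_\infty(r)=(d/\theta)P_\infty(r)$, respectively. So $U$ converges to a function $U_\infty$ with derivative $d(r^{-\xi}-1)$ or $d(r^{-\xi}-r^{-\zeta})$.

In both cases, $U_\infty'$ is positive below $1$ and negative above $1$, and both one-sided second derivatives of $U_\infty$ at $1$ are negative. Along the sequence, $U'(1)=0$ exactly. Hence on any fixed compact interval around $1$, $U$ is eventually maximized at $1$.

Since $e_\infty(0+)=\ell_\infty(\infty)=0$, we can choose $r_0<1<r_1$ such that $-\ell_\infty(r_0)$ and $-e_\infty(r_1)$ are both less than $U_\infty(1)$. The functions $\ell$ and $e$ are nonnegative and monotone. So $U(r)\le-\ell(r_0)/\ell(1)$ for $r\le r_0$, and $U(r)\le-e(r_1)$ for $r\ge r_1$. Both bounds are eventually below $U(1)$.
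\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(a) and of \eqref{eq:vcglimit}]
Let $\gamma=k_0+1$. Put $\phi_1(s)=s(1-a(s))$ and $\phi_2(s)=p(s)$, so that $r\ell(r)=\E\phi_1(rq)$ and $P(r)=\E\phi_2(rq)$. Let $Z=(\log q)/\sigma^2$. Shifting the normal density gives
\begin{equation}\label{eq:tilt}
\E\phi_i(e^tq)=e^{-t^2/(2\sigma^2)}\,\E[\phi_i(q)e^{tZ}].
\end{equation}

Let $M(s)=\E[q\1_{q<s}]$. Then
\[
\Delta_{k_0}\,sS(s)^{k_0}\le\phi_1(s)\le2^nsS(s)^{k_0},\qquad F(s)^{n-2}M(s)\le\phi_2(s)\le(n-1)M(s).
\]
At $s=e^{\sigma^2z}$ we have $S(s)=\mathcal N(-\sigma z)$ and $M(s)=e^{\sigma^2/2}\mathcal N(\sigma(z-1))$, where $\mathcal N$ is the standard normal distribution function. So the density of $Z$, multiplied by $\phi_i$, is at most a constant times $\sigma e^{\sigma^2g_i(z)}$, where
\[
g_1(z)=z-\frac{z^2}2-\frac{k_0z_+^2}2,\qquad g_2(z)=\frac{1-z^2-(1-z)_+^2}2 .
\]
These functions are strongly concave, with maxima at $z_1=1/\gamma$ and $z_2=1/2$. Uniformly near $z_i$, the upper bound is attained up to a factor $e^{o(\sigma^2)}$.

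It follows that for each real $t$, the region outside any fixed neighborhood of $z_i$ contributes a vanishing share of $\E[\phi_i(q)e^{tZ}]$. Hence $\E[\phi_i(q)e^{tZ}]/\E\phi_i(q)\to e^{tz_i}$. These are moment generating functions that converge for all real $t$, so all their derivatives converge locally uniformly as well. By \eqref{eq:tilt},
\[
\ell_\infty(r)=r^{1/\gamma-1},\qquad P_\infty(r)=r^{1/2}.
\]
Also $\ell(1)=e^{\sigma^2(1/(2\gamma)+o(1))}$, while $\mu=e^{\sigma^2/2}$. Lemma~\ref{lem:limit} applies with $d=1-1/\gamma$, $\xi=2-1/\gamma$, and $\theta=\zeta=\frac12$. This proves part (a).

Finally, $REV_{GFP}/(n\ell(1))\to(\gamma-1)/\gamma$. By \eqref{eq:V} and Fatou's lemma,
\[
\liminf\frac V{\ell(1)}\ge\int_0^1(r^{1/\gamma-1}-1)\,dr=\gamma-1 .
\]
This proves \eqref{eq:vcglimit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(b)]
Let $m=n-1$ slots have visibility $1$, and let $\alpha_n=0$. Then $\ell(r)=\E[q\1_{rq<o_m}]$, and $P(r)$ is the expectation of the highest rival quality below $rq$ (zero if there is none).

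Let $X$ and $Y$ be Pareto variables on $[1,\infty)$ with survival functions $x^{-3/2}$ and $x^{-n}$. Each bidder is independently \emph{low} with probability $1-\eta$, with quality distributed as $X$. Otherwise he is \emph{high}, with quality distributed as $QY$, where $Q=\eta^{-5/2}$. Let $\eta\to0$. Then $\mu\to\infty$.

\emph{The limit of $\ell$.} Fix $r$. The event that all bidders are high contributes $O(\eta^nQ)$, which tends to $0$ because $n\ge3$. If some bidder is low, then $q\1_{rq<o_m}$ is at most $\max\{1,1/r\}$ times that bidder's quality. So the event that both kinds are present contributes $O(\eta)$. Hence $\ell(r)$ converges to its value when all bidders are low, which is
\[
3-3r^{1/2}\,\E[o_m^{-1/2}]\ \text{ for } r\le1,\qquad r^{-3m/2}\,\E[X^{1-3m/2}]\ \text{ for } r\ge1 .
\]
Thus $\xi=\frac12$ below $1$, and $\xi=(3n-1)/2$ above $1$.

\emph{The limit of $P$.} The highest rival quality below $rq$ is at most $\min\{rq,o_1\}$. So the event that the bidder is low, or that all his rivals are low, contributes $O(1)$. The event that he and at least two rivals are high contributes $O(\eta^3Q)$. In the remaining event, he and exactly one rival are high. Since $\eta^2Q\to\infty$, dominated convergence gives
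\[
\frac{P(r)}{m\eta^2Q}\to\E[\hat Y\1_{\hat Y<rY}],
\]
where $\hat Y$ is an independent copy of $Y$. For $r\le1$, this limit is proportional to $r^n$. For $r\ge1$, its derivative is proportional to $r^{-n}$. Thus $\theta=n$, with $\zeta=1-n$ below $1$ and $\zeta=n$ above $1$. On each side, $\xi>\max\{0,\zeta\}$. Both limits are continuously differentiable at $1$, as in Section~\ref{sec:model}.

\emph{Convergence of derivatives.} The density $f$ is piecewise a sum of powers, with breakpoints $1$ and $Q$. Therefore, on each of the intervals $(1/Q,1]$ and $[1,Q)$, the functions $\ell$ and $P$ are linear combinations of finitely many functions $r^\beta(\log r)^i$. This finite list does not depend on $\eta$. In a fixed finite-dimensional space of smooth functions, pointwise convergence implies locally uniform convergence of all derivatives. So Lemma~\ref{lem:limit} applies, and the revenue ratio tends to $n$.
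\end{proof}

\end{document}
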